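\documentclass[prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\def\Tr{{\rm Tr}}
\def\als{\alpha_s}
\def\up{\uparrow}
\def\dn{\downarrow}

\begin{document}

\title{Quarkonium in a strongly-coupled plasma:\\ a Lindblad equation for all quark-antiquark separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an evolution equation for a heavy quark-antiquark pair in a strongly-coupled quark-gluon plasma
that applies at all separations of the pair.
Existing quantum master equations require either a pair much smaller than the inverse temperature or a weakly-coupled plasma.
We remove this alternative by matching potential non-relativistic QCD at short distances
to an expansion in the coherence length of the pair at large distances.
The equation has the Lindblad form and is not expanded in the binding energy over the temperature.
It satisfies detailed balance exactly and, in a finite volume, drives every initial state to a Gibbs state.
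Besides the chromoelectric correlators of the dipole theory, it depends on the Polyakov-loop correlator and on two momentum diffusion functions,
which we define in a gauge-invariant way and compute at short distances.
As an application, we obtain the late-time quarkonium yields in closed form.
\end{abstract}

\maketitle

\section{Introduction}
The yields of heavy quarkonia are among the main probes of the plasma produced in heavy-ion collisions~\cite{Matsui}.
They result from a competition between dissociation and regeneration, which may be described by treating the quark-antiquark pair as an open quantum system.
In~\cite{BESV1,BESV2}, equations for the color-singlet and color-octet densities were obtained from potential non-relativistic QCD (pNRQCD)~\cite{pNRQCD}
without assuming that the plasma is weakly coupled.
They take the Lindblad form~\cite{Lindblad} when the binding energy, $E$, is much smaller than the temperature, $T$.
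The first correction in $E/T$ was included in~\cite{NLO}, the approach to a steady state was studied in~\cite{Therm},
and the expansion in $E/T$ has now been avoided altogether~\cite{AllOrders,ULEp}.

All these equations rest on the multipole expansion, and hence require the quark-antiquark distance to satisfy $r\ll 1/T$.
This may hold for a bound state, but it does not hold for long once the state has dissociated.
For quarks of mass $m$ the thermal velocity is of order $v\equiv\sqrt{T/m}$.
A pair reaches $r\sim1/T$ in a time $1/(vT)$, whereas its momentum equilibrates only in a time $1/(v^2T)$.
Thermalization, and regeneration from pairs that have moved apart, are therefore outside the reach of the multipole expansion.
Master equations valid at any $r$ exist~\cite{Akamatsu14,BE,ULEn,INF}, but they treat the coupling of each heavy quark to the plasma perturbatively.

In this work we obtain an equation that has neither restriction. We assume
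\begin{equation}
m\gg \frac{1}{a_0}\sim m\als\gg T\sim m_D\gtrsim E\,,
\label{hierarchy}
\end{equation}
where $a_0$ is the Bohr radius and $m_D$ the Debye mass; factors of $\pi$ are dropped in the power counting.
As in~\cite{BESV1}, the coupling at distances much shorter than $1/T$ is a small parameter,
here $\als\lesssim v$, while the plasma is non-perturbative.
We consider a single pair, produced at short distance, with a kinetic energy not parametrically larger than $T$,
in an isotropic plasma at zero chemical potential.
We also make the usual assumption of transport theory:
in the presence of static sources, correlations decay in a time of order $1/T$,
except for the color of a small pair, whose relaxation we treat explicitly.

The key observation is that a pair that leaves the domain of the multipole expansion has already lost both its spatial coherence and the memory of its color.
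This provides a second expansion, whose domain overlaps with the first.
We will set up the two expansions, construct one Lindblad equation, prove its equilibrium properties, and show that it reproduces both.

\section{The pair at short distances}
Gauss's law ties the state of the plasma to the color of the pair.
A small singlet leaves the plasma with its usual Hamiltonian, $H_1$.
A small octet acts as a static adjoint source, and we call $H_8$ the corresponding Hamiltonian.
With $\beta=1/T$, the ratio of the two partition functions is
\begin{equation}
w=\frac{\Tr\,e^{-\beta H_8}}{\Tr\,e^{-\beta H_1}}=(N_c^2-1)L_A\,,
\end{equation}
where $L_A$ is the adjoint Polyakov loop, normalized to one in the free theory, and $N_c=3$.
The pNRQCD Hamiltonian is
\begin{equation}
H_{\rm pNRQCD}=\frac{{\bf p}^2}{m}+
\begin{pmatrix}
V_s+H_1 & -{\bf r}\cdot\bm{\mathcal E}_\dn\\
-{\bf r}\cdot\bm{\mathcal E}_\up & V_o+H_8-{\bf r}\cdot\bm{\mathcal E}_o
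\end{pmatrix},
\label{HpNRQCD}
\end{equation}
with $(\bm{\mathcal E}_\up)^a=g{\bf E}^a/\sqrt{2N_c}$, $\bm{\mathcal E}_\dn=\bm{\mathcal E}_\up^\dagger$ and
$(\bm{\mathcal E}_o)^{ab}=d^{abc}g{\bf E}^c/2$.
The potentials are Coulombic, and $\Delta V\equiv V_o-V_s\simeq N_c\als/(2r)$.
The thermal average of the octet quadrupole coupling, which is of order $r^2T^3$, is understood to be included in $V_o$.

For the three channels $a=\up,\dn,o$ we define
\begin{equation}
G_a(t)=\frac13\langle\bm{\mathcal E}_a^\dagger(t)\cdot\bm{\mathcal E}_a(0)\rangle\,,\qquad
\tilde G_a(\omega)=\int dt\,e^{i\omega t}G_a(t)\,,\qquad
S_a(\omega)={\rm P}\!\!\int\frac{d\omega'}{2\pi}\frac{\tilde G_a(\omega')}{\omega-\omega'}\,.
\end{equation}
The thermal average is taken with $H_1$ for $a=\up$ and with $H_8$ otherwise.
These are the three adjoint chromoelectric correlators of~\cite{AkamatsuRev,Binder,Adjoint}.
Inserting complete sets of eigenstates gives $\tilde G_a\ge0$ and
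\begin{equation}
\tilde G_\up(\omega)=w\,e^{\beta\omega}\,\tilde G_\dn(-\omega)\,,\qquad
\tilde G_o(\omega)=e^{\beta\omega}\,\tilde G_o(-\omega)\,.
\label{KMS}
\end{equation}
We write $\kappa_a=\tilde G_a(0)$, so that $\kappa_\up=w\kappa_\dn$.
Reference~\cite{BESV1} corresponds to $L_A=1$, $\kappa_\up=\kappa$ and $\kappa_o=\kappa(N_c^2-4)/[2(N_c^2-1)]$.
High frequencies are cut off by an even function of $\omega$, which preserves \eqref{KMS}; the modes so removed belong to the potentials.

At second order in the dipole coupling, the density matrix $\rho={\rm diag}(\rho_s,\rho_o)$ obeys~\cite{BESV2,AllOrders}
\begin{equation}
\frac{d\rho}{dt}=-i[h_0,\rho]+\sum_a\int_0^\infty\!dt'\,
\Big\{G_a(t')\big[A_a(-t')\rho A_a^\dagger-A_a^\dagger A_a(-t')\rho\big]+{\rm H.c.}\Big\}\,.
\label{Redfield}
\end{equation}
Here $h_0={\bf p}^2/m+{\rm diag}(V_s,V_o)$ and $A_a(t)=e^{ih_0t}A_ae^{-ih_0t}$.
The operators are $A_\up=r^i|o\rangle\langle s|$, $A_\dn=A_\up^\dagger$ and $A_o=r^i|o\rangle\langle o|$, and a sum over $i$ is implied.
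Odd orders vanish by parity, so the corrections are of relative order $r^2T^2$, apart from those in $v$ and $\als$.

For static quarks, Eq.~\eqref{Redfield} shifts the potentials to
\begin{equation}
U_s(r)=V_s+r^2S_\up(-\Delta V)\,,\qquad U_o(r)=V_o+r^2\big[S_\dn(\Delta V)+S_o(0)\big]\,.
\label{U}
\end{equation}
Where $\Delta V\ll T$, each $U_c$ is the sum of a Coulomb term and a thermal term $\gamma_cr^2/2$, with $c=s,o$.
We set $\Delta\gamma=\gamma_o-\gamma_s$.

\section{The pair at large distances}
We now trace over color and make no expansion in $r$.
The density matrix is a sum over two relative trajectories, ${\bf r}(t)\pm{\bf y}(t)/2$,
weighted by the free action and by the thermal average, $\mathcal W$, of the Wilson lines that run along them.
As for a single quark~\cite{CT}, displacing a Wilson line inserts a chromoelectric field.
The displacement ${\bf y}$ thus couples to the relative force,
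\begin{equation}
{\bf f}=\frac g2\Big[{\bf E}^a({\bf r}/2)\,T^a_Q-{\bf E}^a(-{\bf r}/2)\,T^a_{\bar Q}\Big]\,.
\end{equation}
Magnetic forces are suppressed by $v$.
The symmetry $CP$ forbids a correlation between ${\bf f}$ and the total force, so that the center of mass may be kept at rest.

Let $\langle\cdots\rangle_{\bf r}$ be the equilibrium average of the plasma containing the two static sources,
and let $\delta{\bf f}={\bf f}-\langle{\bf f}\rangle_{\bf r}$. We define
\begin{align}
e^{-\beta F(r)}&=\langle\Tr P({\bf r})\,\Tr P^\dagger({\bf 0})\rangle\,,
\label{F}\\
K^{ik}({\bf r})&=\int_{-\infty}^{\infty}\!dt\,\langle\delta f^i(t)\,\delta f^k(0)\rangle_{\bf r}
=K_L(r)\,\hat r^i\hat r^k+K_T(r)\,(\delta^{ik}-\hat r^i\hat r^k)\,,
\label{K}
\end{align}
where $P$ is the fundamental Polyakov line.
The function $F$ is the free energy of the pair~\cite{MS}, so that $\langle{\bf f}\rangle_{\bf r}=-\bm\nabla F$.
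Its additive constant is fixed in the same scheme as that of $V_s$.
The tensor $K$ is gauge invariant. Its Euclidean counterpart is the correlator \eqref{F} with two chromoelectric insertions,
which extends the single-quark observable of~\cite{CLM}.
We take $K_L$ and $K_T$ to be positive and of order $T^3$ at $r\gtrsim1/T$.
At infinite separation the two quarks are independent, and
\begin{equation}
e^{-\beta F(\infty)}=N_c^2L_F^2\,,\qquad K_L(\infty)=K_T(\infty)=\kappa_Q/2\,.
\label{infty}
\end{equation}
Here $L_F=\langle\Tr P\rangle/N_c$, and $\kappa_Q$ is the momentum diffusion coefficient of one heavy quark.

Unitarity gives $\mathcal W=1$ at ${\bf y}=0$.
The term of $\ln\mathcal W$ linear in ${\bf y}$ is the mean force along the path ${\bf r}(t)$.
For slow motion, linear response and the fluctuation-dissipation theorem fix it to be $-\bm\nabla F-\beta K\dot{\bf r}/2$.
The quadratic term is the symmetrized correlator of $\delta{\bf f}$, which for slow motion reduces to \eqref{K}.
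Including the free action, the weight of a pair of trajectories is
\begin{equation}
\exp\int dt\left[-i{\bf y}\cdot\left(\frac m2\ddot{\bf r}+\bm\nabla F+\frac{\beta}{2}K\dot{\bf r}\right)-\frac12\,{\bf y}\cdot K{\bf y}\right].
\label{weight}
\end{equation}
This is the weight of a Langevin process with noise correlator $K$.
Hence an observable $X({\bf r},{\bf p})$ evolves according to
\begin{equation}
\partial_tX=\frac{2{\bf p}}{m}\cdot\bm\nabla X-\bm\nabla F\cdot\frac{\partial X}{\partial{\bf p}}
+\frac12\left(\frac{\partial}{\partial p^i}-\frac{2p^i}{mT}\right)K^{ik}\frac{\partial X}{\partial p^k}\,.
\label{FP}
\end{equation}

It remains to find where this holds. Let $\lambda=\min(r,1/T)$.
Static quantities vary over a distance $\lambda$, which the pair needs a time of at least $\lambda/v$ to cover.
The slowest relaxation rate is that of color, which by \eqref{Redfield} is $\Gamma_c\sim\lambda^2T^3$.
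Corrections to locality in time are therefore of relative order $v/(\lambda\Gamma_c)$.
During the same time $\lambda/v$, the last term in \eqref{weight} restricts the coherence length to $y^2\lesssim v/(\lambda T^3)$.
Each further power of ${\bf y}$ comes either with a gradient or with a fluctuating force times its memory time.
The latter product is $\lambda T^3/\Gamma_c\sim1/\lambda$ for color fluctuations and $T\le1/\lambda$ for all others.
Both expansions are thus governed by one parameter,\footnote{A hydrodynamic tail $t^{-3/2}$ in \eqref{K}
would give a relative correction $(v/\lambda T)^{1/2}$, which does not exceed $\zeta^{1/2}$.}
\begin{equation}
\zeta(r)=\frac{v}{(\lambda T)^3}\,,\qquad \frac{v}{\lambda\Gamma_c}\sim\zeta\,,\qquad \frac y\lambda\lesssim\zeta^{1/2}\,.
\label{zeta}
\end{equation}
The Coulomb force is smaller than $\lambda T^3$ by $\als/(\lambda T)^3\lesssim\zeta$ and does not change these estimates.

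Equation \eqref{FP} holds for $rT\gg v^{1/3}$, and Eq.~\eqref{Redfield} for $rT\ll1$.
We may then choose a matching radius $R$ such that
\begin{equation}
\max(a_0T,v^{1/3})\ll\delta\equiv RT\ll1\,.
\label{window}
\end{equation}
From now on $\zeta$ stands for $\zeta(R)=v/\delta^3$.

Near $R$, the functions $F$ and $K$ are fixed by the dipole theory. We will show that, up to the corrections just discussed, they equal
\begin{align}
F^0(r)&=-T\ln\big(e^{-\beta U_s}+w\,e^{-\beta U_o}\big)\,,
\label{F0}\\
K_T^0&=\frac{2\kappa_\up+w\kappa_o}{1+w}\,,\qquad
K_L^0=K_T^0+\frac{2w^2}{(1+w)^3}\frac{(\Delta\gamma)^2}{\kappa_\up}\,.
\label{K0}
\end{align}
For the coefficients of~\cite{BESV1}, $K_T^0=\kappa/2$.

\section{Evolution equations}
We construct the equation in two steps.
First we stop the growth of all color-dependent interactions at $r\sim R$.
Then we add a potential and a noise, both blind to color, that restore the correct $F$ and $K$.

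Let $u(r)$ be a smooth function equal to $r$ for $r\le R$, with $0<u'\le1$ for $r<2R$, and constant for $r\ge2R$.
Let $\chi(r)$ rise smoothly from $0$ at $r\le2R$ to $1$ at $r\ge3R$. We define
\begin{equation}
F^*=(1-\chi)F^0+\chi F\,,\qquad K^*_{L,T}=(1-\chi)K^0_{L,T}+\chi K_{L,T}\,,
\end{equation}
and
\begin{equation}
\Phi(r)=F^*(r)-F^0(u(r))\,,\qquad
\Delta K_L=K_L^*-u'^2K_L^0\,,\qquad
\Delta K_T=K_T^*-\frac{u^2}{r^2}K_T^0\,.
\label{remainders}
\end{equation}
All three functions in \eqref{remainders} vanish for $r\le R$. Moreover, $\Delta K_L$ and $\Delta K_T$ are non-negative.
For $r\le2R$ this follows from $u'\le1$ and $u\le r$.
For $r\ge2R$ we have $\Delta K_L=K^*_L>0$, while $u^2/r^2$ stays below a constant smaller than one.
This suffices for $rT\ll1$, where $K_T^*\simeq K_T^0$, and for $rT\gtrsim1$ the subtracted term is only of order $\delta^2T^3$.

The color-dependent couplings are those of pNRQCD with ${\bf r}$ replaced by ${\bf d}=u(r)\hat{\bf r}$:
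\begin{equation}
A_\up=d^i|o\rangle\langle s|\,,\qquad A_\dn=d^i|s\rangle\langle o|\,,\qquad A_o=d^i|o\rangle\langle o|\,.
\label{Acolor}
\end{equation}
The color-blind couplings are the unit matrix in color times the $2j+2$ functions
\begin{equation}
\phi_\mu=b(r)\sqrt{\frac{4\pi}{2j+1}}\,Y_{j\mu}(\hat{\bf r})\,,\qquad
\phi_{\rm rad}=\int_0^r\!dr'\sqrt{\max(\Delta K_L-b'^2,0)}\,,\qquad
b=r\sqrt{\frac{2\Delta K_T}{j(j+1)}}\,.
\label{phi}
\end{equation}
The $Y_{j\mu}$ are real spherical harmonics, and $j\ge2$ is an integer of order $\zeta^{-1/4}$.
To these channels we assign $\tilde G_\phi(\omega)=e^{\beta\omega/2-\beta^2\omega^2}$.

The Hamiltonian is $h=h_0+\Lambda$, where now
\begin{equation}
h_0=\frac{{\bf p}^2}{m}+\Phi(r)+\begin{pmatrix}V_s(u(r))&0\\0&V_o(u(r))\end{pmatrix},\qquad
\Lambda=\frac1{2i}\sum_{a=\up,\dn,o}\int dt\,{\rm sgn}(t)\,G_a(t)\,A_a^\dagger(t/2)A_a(-t/2)\,,
\label{h}
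\end{equation}
and the time evolution inside $\Lambda$ is that of $h_0$.
In the eigenbasis of $h$, with energies $E_n$, we define for every channel in \eqref{Acolor} and \eqref{phi}
\begin{equation}
(C_a)_{kn}=\sqrt{\tilde G_a(E_n-E_k)}\;(A_a)_{kn}\,,\qquad
\Gamma=\sum_aC_a^\dagger C_a\,,\qquad
B_{kn}=\frac i2\tanh\!\left(\frac{E_k-E_n}{4T}\right)\Gamma_{kn}\,.
\label{C}
\end{equation}
The evolution equation is
\begin{equation}
\boxed{\;\frac{d\rho}{dt}=-i[h+B,\rho]+\sum_a\left(C_a\rho\,C_a^\dagger-\frac12\{C_a^\dagger C_a,\rho\}\right)\;}
\label{main}
\end{equation}
It has the Lindblad form and is invariant under rotations. In the next two sections we establish the following properties.
\begin{itemize}
\item[(a)] For any $R$, Eq.~\eqref{main} satisfies detailed balance with respect to
\begin{equation}
\sigma={\rm diag}\big(e^{-\beta h_s},\,w\,e^{-\beta h_o}\big)\,,
\label{sigma}
\end{equation}
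where $h_s$ and $h_o$ are the two blocks of $h$.
In a finite ball, every solution converges in trace norm to $\sigma/\Tr\,\sigma$.
\item[(b)] For $R$ in the window \eqref{window}, Eq.~\eqref{main} reproduces the evolution of the pair at all separations.
The corrections to its medium-induced terms, relative to their natural size, are
\begin{equation}
O(\delta^2)+O(\zeta^{1/2})\,.
\label{error}
\end{equation}
\end{itemize}
Property (a) is exact. Property (b) is a matching result and holds in the sense of effective field theory power counting.
Its error vanishes as $T/m\to0$ and $a_0T\to0$.
If $a_0T\ll v^{1/7}$, the choice $\delta=v^{1/7}$ makes it of order $(T/m)^{1/7}$.
For $r\gtrsim1/T$ the labels $s$ and $o$ are auxiliary, and only $\rho_s+\rho_o$ is physical.

The form of the collapse operators in \eqref{C} is due to Nathan and Rudner~\cite{NR}.
The term $B$ was introduced for Gibbs-state preparation in~\cite{CKG,DLL}.
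Detailed-balance completions of second-order master equations have been derived for finite systems in~\cite{SA,PC}.

\section{Detailed balance and equilibrium}
We place the pair in a ball of radius larger than $3R$, with Dirichlet boundary conditions, so that $h$ has a discrete spectrum.
Let $g_a(t)=\int d\omega\,e^{-i\omega t}\tilde G_a^{1/2}(\omega)/(2\pi)$, so that $C_a=\int dt\,g_a(t)A_a(-t)$.
In this section all time evolution of operators is that of $h$.
We assume that $\tilde G_a>0$ and that $g_a$, $\dot g_a$ and $t\,g_a$ are integrable.
Then $\Lambda$, $C_a$ and $[h,C_a]$ are bounded.
So is $B$, because $\tanh(x)/x$ has an integrable Fourier transform.
Hence \eqref{main} generates a completely positive, trace-preserving evolution.

Let $\bar a$ be the reverse of channel $a$: the bar exchanges $\up$ and $\dn$ and leaves the other channels unchanged.
We write \eqref{main} as $\dot\rho=-i[h,\rho]+\mathcal D\rho$, with
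\begin{equation}
\mathcal D\rho=\sum_aC_a\rho\,C_a^\dagger-N\rho-\rho N^\dagger\,,\qquad
N_{kn}=\left(\frac\Gamma2+iB\right)_{kn}=\frac{\Gamma_{kn}}{1+e^{\beta(E_k-E_n)/2}}\,.
\end{equation}
Taking matrix elements and using \eqref{KMS}, we find
\begin{equation}
\sigma^{-1/2}C_a\,\sigma^{1/2}=C_{\bar a}^\dagger\,,\qquad \sigma^{-1/2}N\sigma^{1/2}=N^\dagger\,.
\end{equation}
Substitution gives $\mathcal D(\sigma^{1/2}X\sigma^{1/2})=\sigma^{1/2}(\mathcal D^\dagger X)\sigma^{1/2}$
for every color-diagonal $X$, where $\mathcal D^\dagger$ acts on observables.
This is the detailed-balance condition. It states that $\mathcal D^\dagger$ is self-adjoint for the scalar product
$(X,Y)=\Tr\,\sigma^{1/2}X^\dagger\sigma^{1/2}Y$.
Setting $X=1$ shows that $\sigma$ is stationary.
Since relative entropy decreases under completely positive, trace-preserving maps, the entropy of $\rho$ relative to $\sigma/\Tr\,\sigma$ never increases.

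We will use twice the following identity, whose right-hand side is a Dirichlet form of the type introduced in~\cite{Park}:
\begin{equation}
-(X,\mathcal D^\dagger X)=\sum_a\int dt\,\frac{T}{\cosh(2\pi Tt)}\,\big\|[W_a(t),X]\big\|^2\,,\qquad
W_a=\sigma^{-1/4}C_a\sigma^{1/4}=W_{\bar a}^\dagger\,.
\label{Dirichlet}
\end{equation}
To prove it, set $\xi=\sigma^{1/4}X\sigma^{1/4}$ and $\tilde N=\sigma^{-1/4}N\sigma^{1/4}$.
The left-hand side is $\Tr\,\xi^\dagger(\tilde N\xi+\xi\tilde N-\sum_aW_a^\dagger\xi W_a)$.
The norm on the right-hand side is the Hilbert--Schmidt norm of $C_a(t)\xi-\xi C_{\bar a}^\dagger(t)$.
The Fourier transform of the weight at frequency $\nu$ is $1/[2\cosh(\beta\nu/4)]$.
The two squares therefore give the terms with $\tilde N$, since $\tilde N_{kn}=\Gamma_{kn}/[2\cosh(\beta(E_k-E_n)/4)]$.
In the two cross terms, the component of $W_a^\dagger\xi W_a$ in which the frequencies of $W_a^\dagger$ and $W_a$ add up to $\nu$
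appears with the factors $e^{\pm\beta\nu/4}/[2\cosh(\beta\nu/4)]$. These sum to one, which proves \eqref{Dirichlet}.

Next we show that $\mathcal D^\dagger X=0$ only if $X$ is a multiple of the identity.
It is enough to consider bounded $X$, because the projector on the kernel, $\lim_{t\to\infty}e^{t\mathcal D^\dagger}$,
maps bounded operators to bounded operators.
By \eqref{Dirichlet}, $X$ commutes with all $W_a(t)$.
Each frequency component of $W_a$ is a non-zero multiple of that of $A_a$, so $X(t)$ commutes with every $A_a$ at all times.
The channels $\up$ and $o$ give $d^iX_s=X_od^i=d^iX_o$, whence $X_s=X_o$.

The functions ${\bf d}$, $\phi_\mu$ and $\phi_{\rm rad}$ separate the points of the ball.
Indeed, $u$ is strictly increasing up to $2R$, and beyond that $b$ is strictly monotonic on any interval where $\phi_{\rm rad}$ is constant.
Thus $X_s(t)$ is a multiplication operator at all times.
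So is each of its frequency components $X_\nu$, which therefore commutes with $X_\nu^\dagger$.
The relation $\Tr\,\sigma X_\nu^\dagger X_\nu=e^{\beta\nu}\Tr\,\sigma X_\nu X_\nu^\dagger$ then forces $X_\nu=0$ for $\nu\neq0$,
so that $X_s$ commutes with $h_s$.
Its spectral projectors are characteristic functions that preserve the domain of $h_s$, which is that of the Laplacian.
Such functions are constant, and so is $X$.

Finally, a contraction semigroup on a Hilbert space is the direct sum of a unitary part and a part that tends weakly to zero~\cite{Foguel}.
On the unitary part the norm is conserved, so \eqref{Dirichlet} vanishes there and $X\propto1$.
It follows that $\Tr\,\rho(t)X\to\Tr\,\sigma X/\Tr\,\sigma$ for initial states of the form $\sigma^{1/2}Y\sigma^{1/2}$.
These are dense and the evolution contracts the trace norm, so the same holds for all initial states.
Weak convergence of density matrices to a density matrix implies convergence in trace norm~\cite{DellAntonio}.
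This completes the proof of~(a).

\section{Matching}
\subsection{Short distances}
The operators $C_a$, $B$ and $\Lambda$ involve times of order $1/T$, during which the pair moves by $v/T\ll R$.
For $r<R$ we may therefore set ${\bf d}={\bf r}$, $\Phi=0$ and $\phi=0$.
We may also replace $h$ by $h_0$ in \eqref{C}, since this changes \eqref{main} only at order $r^4$.

Let $\mathcal L_0=-i[h_0,\,\cdot\,]$, and let $\mathcal X_t$ be a term $\mathcal X$ of the generator with all its time arguments shifted by $t$. Then
\begin{equation}
\mathcal X_t-\mathcal X=[\mathcal M,\mathcal L_0]\,,\qquad \mathcal M=\int_0^tdt'\,\mathcal X_{t'}\,.
\end{equation}
For $\mathcal X$ of order $r^2$, adding this commutator to the generator amounts, up to order $r^4$,
to the redefinition $\rho\to(1+\mathcal M)\rho$.
Such a redefinition is of relative order $r^2T^2$ and does not grow with time. We denote equality up to these terms by $\cong$.
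From $\int dt'\,g_a(t+t')g_a^*(t')=G_a(t)$ and $G_a(-t)=G_a^*(t)$ we obtain
\begin{align}
C_a\rho\,C_a^\dagger&\cong\int_{-\infty}^\infty\!dt\,G_a(t)A_a(-t)\rho A_a^\dagger
\cong\int_0^\infty\!dt\,\big[G_a(t)A_a(-t)\rho A_a^\dagger+{\rm H.c.}\big]\,,\\
\frac\Gamma2+i\Lambda&\cong\sum_a\int_0^\infty\!dt\,G_a(t)A_a^\dagger(t/2)A_a(-t/2)
\cong\sum_a\int_0^\infty\!dt\,G_a(t)A_a^\dagger A_a(-t)\,.
\end{align}
Moreover $B\cong0$, because by \eqref{C} it is the commutator of $h_0$ with an operator of order $r^2T^2$.
Hence \eqref{main} is equivalent to \eqref{Redfield}, to all orders in $E/T$.

As a check, take $\tilde G_a\simeq\kappa_a(1+\omega/2T)$. Then
$C_\up\simeq\sqrt{\kappa_\up}\,[r^i+ip^i/(2mT)-\Delta V\,r^i/(4T)]\,|o\rangle\langle s|$,
and the singlet block of $B$ is $\kappa_\up\{r^i,p^i\}/(4mT)$. Both agree with~\cite{NLO}.

\subsection{Large distances}
For $r\gtrsim R$ the estimates \eqref{zeta} apply to \eqref{main} as well, because its color relaxation rate is at least of order $R^2T^3$.
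We may thus expand in gradients the Weyl symbols $X_s({\bf r},{\bf p})$ and $X_o({\bf r},{\bf p})$ of an observable.
At leading order $\Lambda$ is local, and the potentials in $h$ are $\bar U_c=U_c(u)+\Phi$.
By \eqref{F0} and \eqref{remainders},
\begin{equation}
e^{-\beta\bar U_s}+w\,e^{-\beta\bar U_o}=e^{-\beta F^*}\,.
\end{equation}
Let $n_s=e^{\beta(F^*-\bar U_s)}$ and $n_o=1-n_s$ be the local color populations, and set
\begin{equation}
\bar X=n_sX_s+n_oX_o\,,\qquad \Delta X=X_o-X_s\,,\qquad \Delta\bar U=\bar U_o-\bar U_s\,.
\end{equation}
Since $|\Delta\bar U|\ll T$, we have $n_s\simeq1/(1+w)$.

The dissipator may be read off from \eqref{Dirichlet}. Only $|t|\lesssim1/T$ contributes, and the weight integrates to $1/2$.
The operators $W_a(t)$ then reduce to multiplication by $(\kappa_\up\kappa_\dn)^{1/4}d^i$ in the channels $\up$ and $\dn$,
by $\kappa_o^{1/2}d^i$ in the channel $o$, and by $\phi$ in the color-blind channels.
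In the channel $\up$, the commutator has the symbol $-d^i\Delta X+i\,\bm\nabla d^i\cdot\partial\bar X/\partial{\bf p}$, up to the constant factor.
For real $X$ these two terms do not interfere. The channel $\dn$ gives an equal contribution.
Using $(n_sn_o\kappa_\up\kappa_\dn)^{1/2}\simeq n_s\kappa_\up$, we find
\begin{align}
-(X,\mathcal D^\dagger X)&=\int\frac{d^3r\,d^3p}{(2\pi)^3}\,e^{-\beta({\bf p}^2/m+F^*)}
\left[n_s\kappa_\up u^2(\Delta X)^2+\frac12J^{ik}\frac{\partial\bar X}{\partial p^i}\frac{\partial\bar X}{\partial p^k}\right],
\label{form}\\
J^{ik}&=K_T^0\,\partial_i{\bf d}\cdot\partial_k{\bf d}+\sum_\phi\partial_i\phi\,\partial_k\phi\,.
\end{align}
A self-adjoint operator is determined by its quadratic form, so \eqref{form} fixes the friction together with the diffusion.

We now add the Poisson bracket with $h$ and use $\sum_cn_c\bm\nabla\bar U_c=\bm\nabla F^*$ and $\bm\nabla n_o=-\beta n_sn_o\bm\nabla\Delta\bar U$.
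This gives
\begin{align}
\partial_t\bar X&=\frac{2{\bf p}}m\cdot\bm\nabla\bar X-\bm\nabla F^*\cdot\frac{\partial\bar X}{\partial{\bf p}}
+\left(\frac\partial{\partial p^i}-\frac{2p^i}{mT}\right)
\left[\frac12J^{ik}\frac{\partial\bar X}{\partial p^k}-n_sn_o\,\partial_i\Delta\bar U\,\Delta X\right],
\label{Xbar}\\
\partial_t\Delta X&=-(\kappa_\up+\kappa_\dn)u^2\Delta X-\bm\nabla\Delta\bar U\cdot\frac{\partial\bar X}{\partial{\bf p}}+\dots
\label{DeltaX}
\end{align}
The time derivative and the omitted terms in \eqref{DeltaX} are smaller than those retained by at least $\zeta^{1/2}$.
Solving for $\Delta X$ turns \eqref{Xbar} into \eqref{FP}, with the free energy $F^*$ and the diffusion tensor
\begin{equation}
K^{ik}_{\rm eff}=J^{ik}+\frac{2n_sn_o\,(\Delta\bar U')^2}{(\kappa_\up+\kappa_\dn)u^2}\,\hat r^i\hat r^k\,.
\label{Keff}
\end{equation}

Consider first $u=r$ and $\Phi=\phi=0$, which is the dipole theory.
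For slow quarks at $rT\ll1$ this theory and \eqref{FP} describe the same system.
Hence \eqref{Keff} gives the short-distance behavior of the QCD correlator \eqref{K}:
\begin{equation}
K_T(r)\simeq K_T^0\,,\qquad
K_L(r)\simeq K_T^0+\frac{2w^2}{(1+w)^3\kappa_\up}\left(\Delta\gamma-\frac{N_c\als}{2r^3}\right)^2\,,
\qquad \als\ll rT\ll1\,.
\label{Kshort}
\end{equation}
At $r\gtrsim R$ the Coulomb term is a correction of order $\zeta$ at most, and we recover \eqref{K0}.

The equality of $F$ and $F^0$ can be checked directly.
Second-order perturbation theory with \eqref{HpNRQCD} gives (cf.~\cite{PLC})
\begin{equation}
e^{-\beta F}=e^{-\beta V_s}+w\,e^{-\beta V_o}
+\beta r^2\!\int_0^\beta\!d\tau\left[e^{-\beta V_s-\tau\Delta V}G_\up(-i\tau)+\frac w2e^{-\beta V_o}G_o(-i\tau)\right]+O(r^4)\,.
\label{Fpert}
\end{equation}
By \eqref{KMS},
\begin{equation}
\int_0^\beta\!d\tau\,e^{-\tau\Delta V}G_\up(-i\tau)=-S_\up(-\Delta V)-w\,e^{-\beta\Delta V}S_\dn(\Delta V)\,,\qquad
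\int_0^\beta\!d\tau\,G_o(-i\tau)=-2S_o(0)\,.
\end{equation}
Thus \eqref{Fpert} is the expansion of \eqref{F0}, and $F=F^0+O(r^4T^5)$.
It follows that $F^*$ and $K^*$ agree with $F$ and $K$ at all $r\gtrsim R$, within the accuracy \eqref{error}.

We return to the full equation. There $\Delta\bar U'\simeq\Delta\gamma\,uu'$,
and the tensor $\partial_i{\bf d}\cdot\partial_k{\bf d}$ has the longitudinal component $u'^2$ and the transverse component $u^2/r^2$.
By the addition theorem for spherical harmonics, the functions $\phi_\mu$ contribute $b'^2$ to the longitudinal part of $J$
and $j(j+1)b^2/(2r^2)=\Delta K_T$ to the transverse part. Therefore
\begin{equation}
K_{{\rm eff},T}=\frac{u^2}{r^2}K_T^0+\Delta K_T=K_T^*\,,\qquad
K_{{\rm eff},L}=u'^2K_L^0+\max(\Delta K_L,b'^2)=K_L^*+O(T^3/j^2)\,.
\end{equation}
In the last step we used that the square root of the smooth, non-negative function $\Delta K_T$ has a bounded derivative.
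At large $r$ the term $O(T^3/j^2)$ is absent.
The noise $\phi_\mu$ varies over a distance $r/j$ and acts evenly in ${\bf y}$, so its gradient corrections are of order $(jy/R)^2\lesssim j^2\zeta$.
With $j\sim\zeta^{-1/4}$, both $1/j^2$ and $j^2\zeta$ are of order $\zeta^{1/2}$.

Equation \eqref{main} thus reproduces \eqref{Redfield} for $r<R$ and \eqref{FP} for $r\gtrsim R$.
In the overlap, the coherence length and the distance covered within a memory time are both much smaller than $R$.
The evolution is therefore local on that scale, and agreement in the two regions is agreement everywhere.
This establishes~(b).

\section{Quarkonium suppression at late times}
A dissociated pair moves in the free energy $F$.
By \eqref{infty} and \eqref{F0}, its values at infinity and in the range $\als\ll rT\ll1$ differ by
\begin{equation}
\Delta F\simeq T\ln\frac{1+(N_c^2-1)L_A}{N_c^2L_F^2}\,.
\end{equation}
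In a strongly-coupled plasma this is of the order of the kinetic energy of the pair, and it affects at leading order how long the pair stays together.
The dipole equations do not contain this quantity, since their thermal potentials grow like $r^2$ without bound.

The yields can be found in closed form for an infinite plasma at constant temperature and $t\gg m/T^2$.
At such times color, momentum and the bound-state populations have relaxed, and only spatial diffusion is left.
At large $r$, Eq.~\eqref{FP} reduces to a diffusion equation with the coefficient $D=2T^2/K_T(\infty)=4T^2/\kappa_Q$.
For $1/T\ll r\ll\sqrt{Dt}$ the probability density is then $(4\pi Dt)^{-3/2}$.
The current at smaller distances is of higher order in $1/t$, so that there $\rho=z(t)\,\sigma$.
Matching the two densities gives
\begin{equation}
z(t)\left(\frac{mT}{4\pi}\right)^{3/2}e^{-\beta F(\infty)}=(4\pi Dt)^{-3/2}\,.
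\end{equation}
For a Coulombic singlet state $|n\rangle$ of energy $E_n$ and radius much smaller than $R$, we have $\langle n|\sigma|n\rangle\simeq e^{-\beta E_n}$.
Hence, at leading order,
\begin{equation}
\langle n|\rho_s(t)|n\rangle\simeq\frac{e^{-E_n/T}}{N_c^2L_F^2}\left(\frac{\kappa_Q}{4\,m\,T^3\,t}\right)^{3/2}.
\label{late}
\end{equation}
Dividing by the initial population gives the direct contribution to the nuclear modification factor.
The result is independent of $R$, $u$, $\chi$ and $j$.
It is also independent of the renormalization scheme of the heavy-quark mass, which cancels between $E_n$ and $L_F$.
It depends on the plasma only through the single-quark quantities $L_F$ and $\kappa_Q$, neither of which appears in the dipole theory.

\section{Conclusions}
Our main result is the Lindblad equation \eqref{main}.
It describes a heavy quark-antiquark pair in a strongly-coupled plasma from the bound states up to arbitrarily large separations.
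It contains the equations of~\cite{BESV1,NLO,AllOrders} at short distances, to the accuracy at which these were derived,
and it has an exactly known equilibrium state that attracts all solutions in a finite volume.
Its non-perturbative inputs are $L_A$, the three correlators $G_a$, and the functions $F$, $K_L$ and $K_T$.
The correlators $G_a$ have been computed on the lattice in Euclidean time~\cite{Lattice}, and $F$ is a standard lattice observable.
For $K_L$ and $K_T$ we have the limits \eqref{infty} and \eqref{Kshort}, but we are not aware of a non-perturbative determination in between.

The result has limits. The estimate \eqref{error} concerns the terms of the equation and is not a rigorous bound on its solutions.
We have not computed the corrections of relative order $(a_0T)^2$ to the bound states themselves.
For bottom quarks at $T=300$--$450$~MeV one has $v\approx0.25$--$0.3$, so the window \eqref{window} is marginal.
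In applications, the dependence on $R$ should be used to assess the uncertainty. Property (a) holds regardless of this choice.

Several earlier works are close to parts of this one.
Langevin equations with a distance-dependent friction were derived for an abelian plasma in~\cite{BDFG}.
In~\cite{BE}, color was eliminated at weak coupling, which led to a random color force;
the Coulomb term in \eqref{Kshort} is its non-perturbative counterpart.
Semiclassical approaches couple a Boltzmann equation for quarkonium to the transport of open heavy flavor~\cite{Yao,FWR}.
What is new here is the overlap \eqref{window} and its use to build a single quantum evolution equation, with coefficients defined in QCD at any plasma coupling.
For a slowly cooling fireball, these coefficients are to be evaluated at the instantaneous temperature.

\end{document}
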